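\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\PP{\mathbb P}
\newcommand\KK{\mathbb K}
\newcommand\cC{\mathcal C}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Genus two curves on special abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Lelli-Chiesa determined the singularities of genus $2$ curves on a general polarized abelian surface. We study what happens without the generality assumption. On every complex abelian surface that is not defined over $\Qb$, all points of a genus $2$ curve have multiplicity at most $12$, and this is optimal. For curves of a fixed polarization type, the bound therefore has only finitely many exceptions. Outside a locus of codimension two in the moduli space, we classify the singularities and show that the optimal bound is $8$. Equivalently, a torsion packet on a genus $2$ curve has at most $12$ points if the curve depends on one modulus, and at most $8$ if it depends on two.
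\end{abstract}

\maketitle

\section{Introduction}

By a genus $2$ curve on a complex abelian surface we mean an integral curve of geometric genus $2$. Such curves are rigid in their linear systems, like rational curves on $K3$ surfaces, and the first question about them is how singular they can be. Rational curves in the primitive class of a general $K3$ surface are nodal by a theorem of Chen \cite{Ch}. Knutsen and Lelli-Chiesa \cite{KL} settled the case of a general abelian surface $(S,L)$ with a polarization of type $(d_1,d_2)$. They proved that all genus $2$ curves in $|L|$ are nodal exactly when $4\nmid d_2$. They also showed that the other singularities have multiplicity $3$, $4$ or $6$ and arise by identifying Weierstrass points. Their proof degenerates a general curve of genus $2$, and it gives no information on the surfaces parametrized by a given proper subvariety of the moduli space $\mathcal A_{d_1,d_2}$.

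For special surfaces much less is known. The multiplicity bound of Lange and Sernesi \cite[Prop.~2.2]{LS} grows like $\sqrt{2d_1d_2}$. Bounds that do not depend on the polarization come from the Manin--Mumford problem. Indeed, the branches of a singular point lie in a single \emph{torsion packet} of the normalization $C$, that is, in an equivalence class for the relation ``$P-Q$ has finite order in $J(C)$''. The size of the packets is uniformly bounded by K\"uhne's theorem \cite{Ku}, which was preceded by work of DeMarco, Krieger and Ye on bielliptic curves \cite{DKY}. If $C$ is not defined over $\Qb$, Looper, Silverman and Wilms \cite{LSW} obtained the bound $76$. If in addition $C$ is bielliptic, a theorem of Stoll \cite{St}, combined with \cite[\S 3]{FS}, shows that the packet of the Weierstrass points has at most $10$ elements. Over $\Qb$ there are infinitely many curves with a packet of at least $22$ points \cite{Po}, and there is one with $34$ \cite[\S 4]{FS}. For singularities of curves of higher genus we refer to \cite{HMM,DZ}.

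Our main result is the optimal bound for all surfaces that are not defined over $\Qb$.

\begin{thm}\label{twelve}
Let $S$ be a complex abelian surface that is not defined over $\Qb$. Then every point of a genus $2$ curve on $S$ has multiplicity at most $12$. There exist such surfaces containing a genus $2$ curve with a $12$-tuple point.
\end{thm}

Let $\td(S)\in\{0,1,2,3\}$ be the least transcendence degree over $\QQ$ of a field of definition of $S$. It is the dimension of the smallest subvariety of $\mathcal A_{d_1,d_2}$ defined over $\Qb$ and containing $[(S,L)]$. Thus \cite{KL} treats the case $\td(S)=3$, and Theorem \ref{twelve} the case $\td(S)\geq1$. In the intermediate case we can list the singularities.

\begin{thm}\label{eight}
Let $(S,L)$ be a $(d_1,d_2)$-polarized abelian surface with $\td(S)\geq2$. Let $\overline C\in|L|$ be a genus $2$ curve with normalization $\nu:C\to\overline C$, and let $p$ be a singular point of $\overline C$ other than a node. Then one of the following holds:
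\begin{itemize}
\item[(a)] $p$ is an ordinary triple point;
\item[(b)] $p$ is an ordinary $4$-tuple point, $4$ divides $d_2$, and $C$ is the normalization of a plane quartic $m_0^4=m_1m_2m_3m_4$, where the $m_i$ are linear forms and $m_0$ cuts out $\nu^{-1}(p)$;
\item[(c)] $\nu^{-1}(p)$ is contained in the union of the Weierstrass points of $C$ and one pair of conjugate points.
\end{itemize}
The multiplicity of $p$ is at most $3$ if $d_2$ is odd, at most $4$ if $d_2\equiv2\pmod 4$, and at most $8$ if $4\mid d_2$. Each of these three bounds is attained for a suitable type, and case \textup{(b)} occurs.
\end{thm}

Case (b) is unexpected: a count of parameters predicts such points only in codimension two, and the quartics in the statement are the only exception. Let $\Sigma_m\subset\mathcal A_{d_1,d_2}$ be the locus where $|L|$ contains a genus $2$ curve with a point of multiplicity at least $m$. By \cite{KL} one has $\dim\Sigma_7\leq2$. The two theorems give the analogous statements in the remaining dimensions.

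\begin{cor}\label{moduli}
For every type $(d_1,d_2)$, the locus $\Sigma_9$ has dimension at most $1$ and the locus $\Sigma_{13}$ is finite. On the other hand, $\dim\Sigma_8=2$ if $100\mid d_1$, and $\dim\Sigma_{12}=1$ if $324\mid d_1$.
\end{cor}

We now describe the proofs. As in \cite{KL}, everything reduces to a statement about the abstract curve $C$. We denote by $\iota$ its hyperelliptic involution, we call \emph{hyperelliptic} the packet containing the Weierstrass points, and we define $\td(C)$ as for surfaces.

\begin{thm}\label{packets}
Let $C$ be a smooth complex curve of genus $2$.
\begin{itemize}
\item[(i)] If $\td(C)=3$, the hyperelliptic packet has $6$ points, and any other packet has at most $2$.
\item[(ii)] If $\td(C)=2$, the hyperelliptic packet has at most $8$ points, and any other packet has at most $4$. A packet consisting of four points $P_1,\dots,P_4$ satisfies $4P_i\sim P_1+P_2+P_3+P_4$ for all $i$.
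\item[(iii)] If $\td(C)=1$, every packet has at most $12$ points.
\end{itemize}
\end{thm}

Part (i) is known, cf. \cite[Thm.~1.4]{KL} and \cite[Thm.~7.1]{PS}, and we recover it on the way to (ii). Section \ref{reduction} contains the reduction to Theorem \ref{packets} and the examples.

Parts (i) and (ii) are proved in Section \ref{two} by means of logarithmic forms on the total space of a family. We show that curves with two moduli and a nonhyperelliptic packet of at least four points are the preimages of lines in a fixed double plane, and we conclude by intersection theory on that surface.

Part (iii) is proved in Section \ref{one}, in two steps. First we show that a one-parameter family with $13$ points in a packet must degenerate to two rational curves meeting three times. Here we average the Hodge index inequality over pairs of points, which is the method of \cite{LSW}, and combine it with a bound on the number of points that specialize to a node. Then we bound the whole packet by expanding the theta function at that fiber.

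\section{Torsion packets and proof of the main theorems}\label{reduction}

\subsection{Isogenies and packets}\label{isog}
Let $\overline C\in|L|$ be a genus $2$ curve on $S$, with $L$ of type $(d_1,d_2)$. Up to translation, its normalization map factors as
$$C\hookrightarrow J(C)\stackrel{\lambda}{\longrightarrow}S,$$
where $\lambda$ is an isogeny of degree $d_1d_2$. Conversely, any isogeny from $J(C)$ maps $C$ birationally onto its image, because no nonzero translation preserves $C$. We use the following facts from \cite[\S 2]{KL}, which hold for every $C$.
\begin{itemize}
\item[-] The kernel of $\lambda$ is killed by $d_2$.
\item[-] If $\lambda$ identifies three Weierstrass points, then $4\mid d_2$ \cite[Lemma 2.1]{KL}.
\item[-] Every type $(d_1,d_2)$ is obtained from some isogeny with source $J(C)$.
\end{itemize}
Composing $\lambda$ with multiplication by $N$ multiplies the type by $N^2$.

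Since $\lambda$ is \'etale, the multiplicity of $p\in\overline C$ is the cardinality of $\nu^{-1}(p)$, and this set lies in one packet. The Gauss map of $C\subset J(C)$ is the canonical map, so two branches at $p$ are tangent if and only if they are conjugate under $\iota$. If $W$ is a Weierstrass point, then $P-\iota P\sim2(P-W)$. Hence the hyperelliptic packet is $\iota$-invariant, while any other packet $\Pi$ is disjoint from $\iota\Pi$.

Finite subgroups and polarizations of an abelian variety are defined over any algebraically closed field of definition. Together with Torelli's theorem, this gives $\td(S)=\td(C)$. We also note that, for fixed $d\geq 1$, there are only finitely many pairs $P\neq Q$ on $C$ with $dP\sim dQ$. Such points are therefore defined over any algebraically closed field of definition of $C$.

\subsection{Reduction of the upper bounds to Theorem \ref{packets}}
The bound in Theorem \ref{twelve} is now immediate. Consider the situation of Theorem \ref{eight}. If $\nu^{-1}(p)$ lies in the hyperelliptic packet, we are in case (c). The number of Weierstrass points in $\nu^{-1}(p)$ is then at most $1$ if $d_2$ is odd, and at most $2$ if $d_2\equiv2\pmod4$. This yields the bounds $3$, $4$ and $8$.

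Otherwise $p$ is an ordinary point of multiplicity $3$ or $4$. In the second case $P_1-P_2$ has order exactly $4$, since $2P_1\sim2P_2$ only happens for Weierstrass points. Thus $4\mid d_2$. Moreover $4P_1\not\sim2K_C$, so $|4P_1|$ maps $C$ birationally onto a plane quartic. Suitably scaled sections $m_0$ and $m_i$ with divisors $\sum_jP_j$ and $4P_i$ satisfy $m_0^4=m_1m_2m_3m_4$, and we are in case (b).

Finally, $\Sigma_m$ is constructible and defined over $\Qb$. Its dimension is thus the largest value of $\td$ at its points, and the upper bounds in Corollary \ref{moduli} follow.

\subsection{Sharpness}
The next three examples prove the remaining assertions of Theorems \ref{twelve} and \ref{eight} and of Corollary \ref{moduli}. Polynomial identities like the ones below are a standard source of torsion on genus $2$ Jacobians (cf. \cite{Le}), and we claim no novelty for the families themselves.

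\begin{ex}\label{ex12}
Let $C_a\subset\PP^1\times\PP^1$ be the curve of bidegree $(3,2)$ with equation
$$x^3z(z-1)+z(z-a)-(x+1)^3(z-a)(z-1)=0.$$
For $a=-1$, its discriminant with respect to $z$ is
$$(1-x^3)^2+12x(x+1)^4=x^3(s^3+12s^2+45s+46),\qquad s=x+x^{-1}.$$
The cubic in $s$ vanishes neither at its critical points $-3,-5$ nor at $\pm2$, so the discriminant has six distinct roots. Hence $C_a$ is smooth of genus $2$ for transcendental $a$, with hyperelliptic map $x$.

Set $P_1=(0,a)$, $P_2=(\infty,1)$ and $P_3=(-1,0)$. The fibers of $z$ over $a,1,0$ are $3P_1,3P_2,3P_3$. The coefficient of $z^2$ is $-3x(x+1)$, so the fiber over $\infty$ is $\iota P_1+\iota P_2+\iota P_3$. In particular no $P_i$ is a Weierstrass point, and
$$9P_i\sim3(P_1+P_2+P_3)\sim9\,\iota P_i.$$
Thus $18P_i\sim9K_{C_a}$. Multiplication by $18$ identifies the six points $P_i,\iota P_i$ with the six Weierstrass points. The pointed curve $(C_a,P_1,P_2,P_3)$ determines the above four members of the pencil $|3P_1|$, hence $a$. Therefore $\td(C_a)=1$, and we obtain a $12$-tuple point for every type with $324\mid d_1$.
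\end{ex}

\begin{ex}\label{ex8}
Let $C$ be the curve $y^2=x^5+(ax^2+bx+1)^2$, with $a,b$ algebraically independent over $\QQ$. Let $P=(0,1)$ and let $W$ be the point at infinity. The function $y-ax^2-bx-1$ has divisor $5P-5W$. The pointed curve $(C,P,W)$ determines $(a,b)$ up to finitely many choices, so $\td(C)=2$.

Multiplication by $5$ identifies $P$, $\iota P$ and $W$, and gives a triple point in type $(25,25)$. Dividing further by $W-W'$, where $W'$ is another Weierstrass point, gives a $4$-tuple point in type $(25,50)$. Multiplication by $10$ gives an $8$-tuple point, which thus occurs for every type with $100\mid d_1$. None of these singularities is ordinary.
\end{ex}

\begin{ex}\label{ex4}
Let $\mu_1,\dots,\mu_4$ be very general linear forms on $\CC^2$ with sum zero, and let $e_k$ be their elementary symmetric functions. The quartic $\prod_i(1+\mu_i)=1$ has equation $e_2+e_3+e_4=0$ and a node at the origin. Projection from the node presents its normalization $C$ as $y^2=e_3^2-4e_2e_4$. Writing the $\mu_i$ as $a+b+c$, $a-b-c$, $b-a-c$, $c-a-b$, one finds
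$$e_3^2-4e_2e_4=-8(b^2+c^2-a^2)(a^2+c^2-b^2)(a^2+b^2-c^2).$$
This plane sextic is reduced, so it meets a general line in six distinct points and $C$ has genus $2$.

The line $1+\mu_i=0$ meets the quartic only at its point at infinity $P_i$. Hence $4P_i\sim P_1+\dots+P_4$. The $P_i$ lie over the four roots of $e_4$, where $e_3\neq0$, so they are neither Weierstrass points nor conjugate to each other. The pointed curve determines the quartic, its node and the five lines up to projectivity. It therefore determines $(\mu_1,\dots,\mu_4)$ up to $\mathrm{GL}_2$, and $\td(C)=2$. Multiplication by $4$ produces case (b) of Theorem \ref{eight}.
\end{ex}

\begin{rem}
The assumption in Theorem \ref{twelve} cannot be dropped. The curve $y^2=x^6+130x^3+13$ has a packet of $34$ points \cite[\S4]{FS}, which a suitable multiplication maps to a $34$-tuple point. We do not determine the optimal bound over $\Qb$. Nor do we claim that $12$ is attained by a nonhyperelliptic packet in Theorem \ref{packets}(iii).
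\end{rem}

\subsection{Passing to families}\label{families}
Let $P_1,\dots,P_n$ be $n\geq 2$ distinct points of a packet of $C$, with $dP_i\sim dP_j$ for all $i,j$. Spreading out over $\Qb$ and extending scalars, we realize $(C,P_1,\dots,P_n)$ as a fiber of a smooth family $\cC\to Z$ with disjoint sections, again denoted by $P_i$. Here $Z$ is a smooth irreducible complex variety of dimension $\td(C)$, the Kodaira--Spencer map is injective, and $dP_i\sim dP_j$ on all fibers. A linear equivalence among the sections that holds on a general fiber holds on all fibers. We may therefore shrink $Z$ and replace it with \'etale covers.

\section{Proof of Theorem \ref{packets}(i) and (ii)}\label{two}

In this section $\cC\to Z$ is a family of smooth genus $2$ curves with injective Kodaira--Spencer map and $\dim Z\geq2$. It carries sections $P_1,\dots,P_n$ such that the $2n$ sections $P_i,\iota P_i$ are pairwise disjoint, and we denote their sum by $D$. We may assume that the Weierstrass points form six sections. We fix a fiber coordinate $x$ on $\cC/\iota$ such that the functions $p_i:=x(P_i)$ are finite.

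\subsection{Logarithmic forms}
We call a $1$-form on $\cC$ \emph{admissible} if it is a $\CC$-linear combination of forms $\mathrm d\log(g/\iota^*g)$, where $g$ is a rational function with divisor supported on $D$. Such a form is closed and $\iota$-antiinvariant, and it has logarithmic poles along $D$. Its pull-back to a Weierstrass section is zero, because $g/\iota^*g=1$ there.

Let $\Omega=\eta_0\wedge\dots\wedge\eta_r$ be a product of admissible forms and let $v_1,\dots,v_r\in T_zZ$. Contract $\Omega$ with local lifts $\tilde v_1,\dots,\tilde v_r$ along the fiber $C_z$, and restrict the result to $C_z$. This gives a meromorphic $1$-form $\Omega[v_1,\dots,v_r]$ on $C_z$, which does not depend on the lifts since the fiber has dimension one.

\begin{lem}\label{contraction}
The form $\Omega[v_1,\dots,v_r]$ has at most simple poles, located at the poles of the $\eta_i$, and it vanishes to order at least $r$ at each Weierstrass point.
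\end{lem}

\begin{proof}
Up to sign, it is the determinant with columns $(\eta_i|_{C_z})_i$ and $(\eta_i(\tilde v_k))_i$ for $1\leq k\leq r$. Choose the lifts tangent to $D$ and to the Weierstrass sections. The last $r$ columns are then holomorphic and vanish at the Weierstrass points.
\end{proof}

The next lemma is a variant of the classical argument of Castelnuovo and de Franchis.

\begin{lem}\label{cdf}
There are no nonzero admissible forms $\eta,\eta'$ with $\eta'=\xi\eta$, where $\xi$ is a rational function of degree $2$ on a general fiber.
\end{lem}

\begin{proof}
As both forms are closed, $\mathrm d\xi\wedge\eta=0$. So $\eta=\phi\,\mathrm d\xi$ for a rational function $\phi$ with $\mathrm d\phi\wedge\mathrm d\xi=0$. Hence $(\xi,\phi)$ maps $\cC$ to a fixed curve. Since $\xi$ is invariant of degree $2$ and $\phi$ is antiinvariant, this map is birational on a general fiber. The family is then isotrivial, a contradiction.
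\end{proof}

\subsection{The hyperelliptic packet}
Assume that each $P_i-\iota P_i$ is torsion. We have to show that $\dim Z=2$ and $n=1$ as soon as $n\geq1$.

There is an admissible form $\eta_i$ with residue $1$ along $P_i$, residue $-1$ along $\iota P_i$, and no other poles. On a fiber $C_z$, let $\omega_i$ be a holomorphic form with divisor $P_i+\iota P_i$. Then $\eta_i\omega_i$ is a nonzero element of $H^0(2K_{C_z})$. The Kodaira--Spencer class of $v\in T_zZ$ is represented by the cocycle $\tilde v_\alpha-\tilde v_\beta$, where the $\tilde v_\alpha$ are local lifts tangent to $D$. Its product with $\eta_i\omega_i$ is the coboundary of the holomorphic cochain $\eta_i(\tilde v_\alpha)\omega_i$. So $\eta_i\omega_i$ annihilates $T_zZ$ under Serre duality, and $\dim Z=2$.

Suppose that $n\geq2$. Then $\eta_1\omega_1$ and $\eta_2\omega_2$ are proportional. Hence the restrictions of $\eta_1$ and $\eta_2$ to $C_z$ have the same divisor of zeros $R$, of degree $4$, and their ratio has degree $2$. With the lifts used in Lemma \ref{contraction}, we see that
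$$(\eta_1\wedge\eta_2)[v]=\eta_1(\tilde v)\eta_2-\eta_2(\tilde v)\eta_1$$
vanishes on the sum of $R$ and the six Weierstrass points. It has at most four poles, so it is zero. Thus the contraction of $\eta_1\wedge\eta_2$ with a vertical vector vanishes, which means that $\eta_2$ is a multiple of $\eta_1$ on $\cC$. This contradicts Lemma \ref{cdf}.

\subsection{Three points of a nonhyperelliptic packet}
From now on we assume that $n\geq3$ and $dP_i\sim dP_j$ for all $i,j$. After shrinking $Z$, choose $g_{ij}$ with divisor $d(P_i-P_j)$ and set
$$G_{ij}:=g_{ij}/\iota^*g_{ij},\qquad\eta_{ij}:=\mathrm d\log G_{ij},\qquad\Omega_{ijk}:=\eta_{ij}\wedge\eta_{ik}.$$
Note that $\eta_{ij}+\eta_{jk}=\eta_{ik}$. For distinct $i,j,k$ the form $\Omega_{ijk}[v]$ is $\iota$-invariant, so it descends to $\PP^1$. By Lemma \ref{contraction},
\begin{equation}\label{hv}
\Omega_{ijk}[v]=\frac{h^{ijk}_v(x)\,\mathrm dx}{(x-p_i)(x-p_j)(x-p_k)},\qquad\deg h^{ijk}_v\leq1.
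\end{equation}

\begin{lem}\label{triple}
The map $(G_{ij},G_{ik})$ sends every fiber birationally onto its image. For general $z$, the linear map $v\mapsto h_v^{ijk}$ is injective on $T_zZ$. In particular $\dim Z=2$ and this map is bijective.
\end{lem}

\begin{proof}
The vector of orders of $(G_{ij},G_{ik})$ is nonzero exactly at $P_i,P_j,P_k$ and their conjugates, where it takes the values $\pm(d,d)$, $\pm(d,0)$, $\pm(0,d)$. These span six distinct rays. If the map had degree $e\geq2$ onto the normalization of its image, it would therefore be totally ramified at these six points. By Riemann--Hurwitz, $e=2$ and the six points would be Weierstrass points, which they are not.

If $v\mapsto h_v^{ijk}$ had a kernel for general $z$, we could find a disc $\Delta\subset Z$ everywhere tangent to it. The map $(G_{ij},G_{ik})$ would have rank one on $\cC|_\Delta$. All fibers over $\Delta$ would then have the same image, and they would be isomorphic by the first part. This is a contradiction.
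\end{proof}

This completes the proof of Theorem \ref{packets}(i).

\subsection{Four points and a double plane}
We assume that $\dim Z=2$ and $n\geq4$.

\begin{prop}\label{plane}
There are a normal double plane $\pi:X\to\PP^2$ branched along a reduced sextic, a dominant rational map $z\mapsto\ell(z)$ from $Z$ to the dual plane, and isomorphisms $C_z\simeq\pi^{-1}(\ell(z))$ for general $z$, with the following property. There are distinct lines $\ell_1,\dots,\ell_n$, no three concurrent, such that $\pi^*\ell_i=E_i+E_i'$ with $E_i\neq E_i'$ and
$$E_i|_{C_z}=P_i,\qquad 2dE_i\sim2dE_j\quad\text{for all }i,j.$$
\end{prop}

\begin{proof}
For any $j\geq 4$, the form $(\eta_{12}\wedge\eta_{13}\wedge\eta_{1j})[v_1,v_2]$ has at most $8$ poles and at least $12$ zeros by Lemma \ref{contraction}. Hence $\eta_{12}\wedge\eta_{13}\wedge\eta_{1j}=0$ on the threefold $\cC$, whereas $\eta_{12}\wedge\eta_{13}\neq0$. The $G_{ij}$ thus generate the function field of a surface $Y$. By Lemma \ref{triple}, the map $u:\cC\dashrightarrow Y$ sends a general fiber birationally onto its image.

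The $\Omega_{ijk}$ are pull-backs of nonzero $2$-forms on $Y$, so their ratios are rational functions on $Y$. By \eqref{hv}, the function $h_v^{ijk}/h_v^{123}$ does not depend on $v$. Multiplication by it preserves the space of polynomials of degree at most $1$, so it is constant on $C_z$. Using the identity $\Omega_{234}-\Omega_{134}+\Omega_{124}-\Omega_{123}=0$, we define
$$\gamma:=(\Omega_{234}:-\Omega_{134}:\Omega_{124}:-\Omega_{123}):Y\dashrightarrow\PP^2=\{w_1+\dots+w_4=0\}\subset\PP^3.$$
On a general fiber we then have
\begin{equation}\label{gauss}
\gamma\circ u=\big(a_1(x-p_1):\dots:a_4(x-p_4)\big),\qquad a_i\in\CC^*.
\end{equation}
This is the hyperelliptic map onto a line $\ell(z)$.

We claim that $z\mapsto\ell(z)$ is dominant. Its differential sends $v\in T_zZ$ to a section $\sigma_v$ of the normal bundle $\mathcal O(1)$ of $\ell(z)$. Let $P\in C_z$ be general and choose $v\neq0$ such that $h_v^{123}$ vanishes at $x(P)$. Some lift of $v$ at $P$ is then killed by $\eta_{12}$ and $\eta_{13}$, hence by $\mathrm du$. So $\sigma_v$ vanishes at $x(P)$ too. It follows that $v\mapsto\sigma_v$ is a scalar multiple of the isomorphism $v\mapsto h_v^{123}$. The map $z\mapsto\ell(z)$ is therefore either dominant or constant.

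Suppose it is constant, and let $U=\langle\eta_{12},\eta_{13},\eta_{14}\rangle$. The equation of the line gives a nonzero element of $\bigwedge^2U$ that vanishes as a $2$-form. As $\dim U=3$, this element is $\eta\wedge\eta'$ for a basis $\eta,\eta',\eta''$ of $U$. Write $\eta'=\xi\eta$. In suitable coordinates,
$$\gamma\circ u=(\eta\wedge\eta':\eta\wedge\eta'':\eta'\wedge\eta'')=(0:1:\xi).$$
So $\xi$ has degree $2$ on the fibers. This contradicts Lemma \ref{cdf} and proves the claim.

By Bertini's theorem, the preimage under $\gamma$ of a general line $\ell(z)$ is irreducible, so its closure is $u(C_z)$. Hence $\deg\gamma=2$. Let $X$ be the normalization of $\PP^2$ in $\CC(Y)$. Then $\pi^{-1}(\ell(z))\simeq C_z$ has genus $2$, and the branch curve is a sextic. The $C_z$ are the general members of the complete net $|H|$, where $H=\pi^*\mathcal O(1)$.

A general $C_z$ meets the union of the divisors of the $G_{jk}$ on $X$ transversally, in the $2n$ points $P_i,\iota P_i$. The vectors of orders of the $G_{jk}$ at these points are pairwise distinct. So the prime divisor $E_i$ through $P_i$ meets $C_z$ only at $P_i$. It maps onto a line $\ell_i$, and $\pi^*\ell_i=E_i+E_i'$, where $E'_i$ cuts out $\iota P_i$. The divisor of $G_{ij}$ is $d(E_i-E_i'-E_j+E_j')$, whence $2dE_i\sim2dE_j$.

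By \eqref{gauss} we have $\ell_i=\{w_i=0\}$ for $i\leq4$, and no three of these four lines are concurrent. Any other choice of four indices leads to the same net $|H|$, so the same holds for all the $\ell_i$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{packets}\textup{(ii)}]
We use Mumford's $\QQ$-valued intersection product on the normal surface $X$ \cite{Mu1}. The number $c:=E_i\cdot E_j$ is the same for all $i,j$, including $i=j$. Since $E_i\cdot H=1$ and $H^2=2$, the Hodge index theorem gives $0\leq c\leq1/2$.

Suppose that $c=0$. The $E_i$ are then disjoint, and a function with divisor $2d(E_1-E_2)$ defines a morphism $X\to\PP^1$. Let $X\to B$ be its Stein factorization. Each $E_i$ lies in a fiber and has square zero, so it is the support of a fiber by Zariski's lemma. Thus $C_z\to B$ is totally ramified at $P_1,\dots,P_4$, over four points that do not depend on $z$. By Riemann--Hurwitz, there are three possibilities: $C_z\simeq B$, or the map is the hyperelliptic one, or it is a triple cover of $\PP^1$ with no further branch point. The first and the third make the family isotrivial, and the second makes the $P_i$ Weierstrass points. Hence $c>0$.

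In particular $c$ is not an integer, so every point $\ell_i\cap\ell_j$ lies on the branch sextic $F$. As $\pi^*\ell_i$ splits, $F|_{\ell_i}$ is twice a divisor of degree $3$. Therefore $n=4$, and $F$ meets $\ell_i$ exactly at the three points $\ell_i\cap\ell_j$, each with multiplicity $2$.

At $o=\ell_i\cap\ell_j$ two distinct lines meet $F$ with multiplicity $2$, so $o$ is a double point of $F$. By Weierstrass preparation, there are local coordinates $a,b$ with $\ell_i=\{b=0\}$ and $F=\{a^2=b^{k+1}\}$ for some $k\geq1$. Thus $X$ has an $A_k$-singularity $\alpha\beta=b^{k+1}$ over $o$, and $E_i,E_i'$ are the two branches of $b=0$. On the minimal resolution their strict transforms are locally disjoint and meet the two ends of the exceptional chain transversally. The same is true for $E_j,E_j'$.

The chain contributes $1/(k+1)$ to the intersection number of two curves meeting opposite ends, and $k/(k+1)$ if they meet the same end. We have $E_i\cdot E_j+E_i\cdot E_j'=1$ and $c\leq1/2$. Hence $E_i$ and $E_j$ meet opposite ends, and $c=1/(k+1)$. The local intersection number of $E_i$ and $E_i'$ is then also $c$, at each of their three common points. This gives
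$$1=E_i\cdot(E_i+E_i')=c+3c,$$
so $k=3$ at all six points.

The local class groups at these points are $\mathbb Z/4$, and $E_i$, $E_j$ have opposite classes. All other points of the $E_i$ are smooth on $X$. Therefore $M:=4E_i-(E_1+\dots+E_4)$ is a Cartier divisor, and it is torsion. If $M\not\sim0$, then $h^0(M)=h^2(M)=0$ because $\omega_X\simeq\mathcal O_X$. This is impossible, since $\chi(M)=\chi(\mathcal O_X)=2$. Restricting $M\sim0$ to $C_z$ yields $4P_i\sim P_1+\dots+P_4$.
\end{proof}

\section{Proof of Theorem \ref{packets}(iii)}\label{one}

Suppose that the statement fails. By \S\ref{families} and semistable reduction, there is a nonisotrivial semistable fibration $\pi:\cC\to B$ of genus $2$ over a smooth projective curve, with $13$ distinct sections $P_1,\dots,P_{13}$ whose differences are torsion on the generic fiber. We take $\cC$ smooth and relatively minimal. We call a fiber a \emph{theta fiber} if its stable model consists of two smooth rational curves meeting in three points. We will show that $\pi$ has a theta fiber (Proposition \ref{global}), and that this is incompatible with having $13$ such sections (Proposition \ref{theta}).

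Let $\KK$ be the field of complex Puiseux series in a variable $t$, with valuation $v$ and maximal ideal $\mm=\{v>0\}$. We write $O(t^a)$ and $o(t^a)$ for elements of valuation $\geq a$ and $>a$, respectively. The following observation will be used twice.

\begin{lem}\label{count}
Let $A,A'\in\KK$ and $l>0$. At most three rational numbers $x\in(0,1)$ satisfy
$$\min\{v(A+xA'),\,l/2\}=l\min\{x,1-x\}.$$
\end{lem}

\begin{proof}
We have $v(A+xA')=\min\{v(A),v(A')\}$ for all $x\in(0,1)$ with at most one exception, and $\min\{x,1-x\}$ takes each value at most twice.
\end{proof}

\subsection{Sections through a node}
We integrate, on the annulus around a node, a differential that has a single-valued primitive there. This idea is familiar from $p$-adic Chabauty theory, cf. \cite{St2,KRZ}.

\begin{lem}\label{node}
At most four of the sections $P_i$ pass through a given nonseparating node $o$ of a fiber $C_b$ of the stable model of $\pi$.
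\end{lem}

\begin{proof}
Let $t$ be a local parameter at $b$. The involution $\iota$ fixes $o$ and exchanges its branches. So we can write the stable model near $o$ as $ww'=t^l$, with $\iota^*w=w'$. For a section $P$ through $o$, define $x(P)\in(0,1)$ by $v(w(P))=l\,x(P)$. Let $\alpha$ be the vanishing cycle of $o$.

A local section $\omega$ of the Hodge bundle is antiinvariant. Near $o$ it therefore reads
$$\omega=a_0(t)\frac{\mathrm dw}{w}+\mathrm d\phi_\omega,\qquad\phi_\omega=\sum_{k\geq1}a_k(t)(w^k-w'^k).$$
The Hodge bundle has rank two, so there is a section $\omega_0\neq0$ with $a_0\equiv0$. Let $\phi$ be the quotient of $\phi_{\omega_0}$ by the largest power of $t$ dividing it. If its $k$-th coefficient is the first one not vanishing at $t=0$, the argument principle shows that $\omega_0$ has $2k$ zeros on the nearby annuli. Hence $k=1$ and $\phi$ is $w-w'$ times a unit. In particular,
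\begin{equation}\label{valphi}
\min\{v(\phi(P)),\,l/2\}=l\min\{x(P),1-x(P)\}.
\end{equation}

We claim that $\phi(P)=A+x(P)A'$ for all our sections $P$ through $o$, with fixed $A,A'\in\KK$. It suffices to show that $\sum c_P\phi(P)=0$ whenever the integers $c_P$ satisfy $\sum c_P=\sum c_Px(P)=0$. In this case $\prod w(P)^{c_P}$ is a holomorphic unit in $t$, and we choose a holomorphic logarithm of it. The functional
$$\omega\longmapsto a_0(t)\log\prod w(P)^{c_P}+\sum c_P\phi_\omega(P)$$
is a holomorphic section of the dual Hodge bundle. For $t\neq 0$ it lifts the Abel--Jacobi image of the torsion divisor $\sum c_PP$. It is therefore integration over a monodromy invariant class $\beta\in H_1(C_t,\QQ)$.

By the Picard--Lefschetz formula, $\beta$ is orthogonal to all vanishing cycles, so it is represented by a cycle in the smooth locus of $C_b$. At $t=0$ the functional is a multiple of the residue at $o$. It thus kills the holomorphic forms on the normalization of $C_b$. Hence $\beta$ is homologous to zero on the normalization, and it is a combination of vanishing cycles. The span of the vanishing cycles in $H_1(C_t,\CC)$ injects into $H^0(\omega_{C_b})^\vee$ by taking residues. So $\beta$ is a multiple of $\alpha$, and $\int_\beta\omega_0=0$. This proves the claim.

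By \eqref{valphi} and Lemma \ref{count}, $x(P)$ takes at most three values. Let $P\neq Q$ have the same value, so that $\phi(P)=\phi(Q)$. Dividing this equality by $w(P)-w(Q)$ gives $w(P)w(Q)=-t^l(1+o(1))$, so the common value is $1/2$. Finally, the map $(\phi,t)$ has local degree $2$ at $o$, so at most two sections have $x(P)=1/2$.
\end{proof}

\subsection{Existence of a theta fiber}

\begin{prop}\label{global}
The fibration $\pi$ has a theta fiber.
\end{prop}

\begin{proof}
Let $K_\pi$ be the relative canonical class. Let $\delta_0$ and $\delta_1$ be the numbers of nonseparating and separating nodes in the fibers of $\cC$. The relations $10\lambda=\delta_0+2\delta_1$ and $K_\pi^2=12\lambda-\delta_0-\delta_1$ for the degree $\lambda$ of the Hodge bundle (cf. \cite{Mu3}) give
\begin{equation}\label{ksquare}
K_\pi^2=\tfrac15\delta_0+\tfrac75\delta_1.
\end{equation}

Let $D$ be a divisor of degree zero on the fibers, and choose a vertical $\QQ$-divisor $\Phi$ such that $D+\Phi$ is orthogonal to all components of fibers. Set $\mathcal E(D):=-\Phi^2$. The intersection matrix of a fiber is minus the Laplacian of its dual graph. Hence $\mathcal E(D)$ is the sum, over all fibers, of the energy of the electric flow on the dual graph with unit resistances and with sources given by the multidegree of $D$. By the Hodge index theorem,
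$$D^2+\mathcal E(D)=(D+\Phi)^2\leq0,$$
and equality holds if $D$ is torsion on the generic fiber. We apply this to $P_i-P_j$ and to $2P_i-K_\pi$. Since $P_i^2=-K_\pi\cdot P_i$ and $P_i\cdot P_j\geq0$, we get
$$K_\pi\cdot(P_i+P_j)\leq\mathcal E(P_i-P_j),\qquad 8K_\pi\cdot P_i\geq K_\pi^2+\mathcal E(2P_i-K_\pi).$$
Summing over all pairs yields
\begin{equation}\label{energy}
\sum_{i<j}\mathcal E(P_i-P_j)\ \geq\ \frac32\sum_{i=1}^{13}\big(K_\pi^2+\mathcal E(2P_i-K_\pi)\big).
\end{equation}

Suppose that there is no theta fiber. Each dual graph then consists of a path of separating edges, possibly reduced to a vertex, and at most two cycles, each attached to it at one vertex. The energy is the sum of the energies on these pieces, computed after retracting the sources onto each piece. By \eqref{ksquare}, both sides of \eqref{energy} are thus sums of contributions of separating edges and cycles. There is at least one of these, because $\mathcal M_2$ is affine. We show that each contributes strictly less to the left side than to the right side.

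The class $K_\pi$ has degree $1$ on each side of a separating edge. Such an edge contributes at most $6\cdot7=42$ to the left side and $\frac32\cdot13\cdot(\frac75+1)>46$ to the right side.

Consider a cycle of length $l$. It comes from one nonseparating node of the stable model, and $K_\pi$ retracts to twice the vertex of attachment. Let $lx_i$, with $0\leq x_i<1$, be the position of the retraction of $P_i$, measured from that vertex. By Lemma \ref{node} we may assume that $x_i=0$ for $i\geq5$ and that $x_1\leq\dots\leq x_4$. Put $r(x)=x(1-x)$. The contributions to the left and right sides are
$$l\Big(9\sum_{i\leq4}r(x_i)+\sum_{i<j\leq4}r(x_j-x_i)\Big)\qquad\text{and}\qquad l\Big(\frac{39}{10}+6\sum_{i\leq4}r(x_i)\Big).$$
Set $z_i=x_i-\frac14(x_1+\dots+x_4)$ for $i\leq 4$. Then $\sum r(x_i)\leq1-\sum z_i^2$, and $\sum_{i<j}r(x_j-x_i)=\sum(2i-5)z_i-4\sum z_i^2$. Therefore
$$3\sum_{i\leq4}r(x_i)+\sum_{i<j\leq4}r(x_j-x_i)\leq3+\sum_{i\leq4}\big((2i-5)z_i-7z_i^2\big)\leq3+\frac{20}{28}<\frac{39}{10}.$$
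This contradicts \eqref{energy}.
\end{proof}

\subsection{Packets at a theta fiber}
Theorem \ref{packets}(iii) now follows from a local statement.

\begin{prop}\label{theta}
Let $C$ be a smooth genus $2$ curve over $\CC((t))$ with a stable model whose special fiber consists of two smooth rational curves meeting in three points. Then every torsion packet $\Pi\subset C(\KK)$ has at most $12$ points.
\end{prop}

We recall the uniformization of a totally degenerate Jacobian and of its theta divisor (cf. \cite{Mu2} and \cite[Ch.~II, III]{FC}). There are $q_1,q_2,q_3\in\CC[[t]]$, whose valuations $l_j>0$ are the thicknesses of the three nodes, such that $J(C)$ has multiplicative period matrix $\left(\begin{smallmatrix}q_1q_3&q_3\\q_3&q_2q_3\end{smallmatrix}\right)$. In homogeneous coordinates $X=(X_1:X_2:X_3)$, this means that
$$J(C)(\KK)=T/\Lambda,\qquad T=(\KK^*)^3/\KK^*,$$
where $\Lambda$ consists of the points $(q_1^{m_1}:q_2^{m_2}:q_3^{m_3})$ with $m\in\mathbb Z^3$ and $\sum m_j=0$. A translate of $C$ is the zero locus of
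$$\Theta(X)=\sum_{\substack{n\in\mathbb Z^3\\ n_1+n_2+n_3=1}}\ \prod_{j=1}^3q_j^{n_j(n_j-1)/2}X_j^{n_j}.$$
The substitution $n\mapsto(1-n_1,1-n_2,-n_3)$ shows that this locus is preserved by $X\mapsto(X_1^{-1}:X_2^{-1}:q_3X_3^{-1})$. This map is therefore $\iota$.

At a zero of $\Theta$, at least two terms have minimal valuation. The valuation vectors for which this happens form the edges of a hexagonal Voronoi tiling. Modulo $\Lambda$ these are the three segments from $0$ to $l_j\mathbf e_j$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. So every point of $C(\KK)$ has a representative with
\begin{equation}\label{position}
v(X)=x\,l_j\mathbf e_j,\qquad j\in\{1,2,3\},\quad x\in[0,1]\cap\QQ.
\end{equation}
We say that the point lies \emph{at the first vertex} if $x=0$, \emph{at the second vertex} if $x=1$, and \emph{on edge $j$} otherwise. The involution $\iota$ replaces $x$ with $1-x$. We put
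$$l:=\min\{l_1,l_2,l_3\},\qquad\rho:=(l_1^{-1}+l_2^{-1}+l_3^{-1})^{-1}.$$

Define a homomorphism $\Log:\KK^*\to\mathbb R\oplus\mm\subset\KK$ by
$$\Log\big(ct^a(1+h)\big)=\log|c|+\log(1+h),\qquad c\in\CC^*,\ a\in\QQ,\ h\in\mm.$$
For $y\in\mathbb R\oplus\mm$, we denote its component in $\mm$ by $y^+$.

Fix compatible roots of the $q_i$. The torsion points of $T/\Lambda$ are represented by the points $(\zeta_iq_i^{a_i})_i$, where the $\zeta_i$ are roots of unity, $a\in\QQ^3$ and $\sum a_i=0$. Their valuation vectors fill $\QQ^3/\QQ(1,1,1)$. So $\Pi$ lies in the torsion coset of a point $Y\in T$ with $v(Y)=0$. Set
$$y_i:=\Log Y_i,\qquad y_i':=y_i-\frac{\rho}{l_i}\Log q_i.$$
For a point of $\Pi$ represented as in \eqref{position}, the exponents of $X/Y$ must be $a_i=x\delta_{ij}-x\rho/l_i$. Hence
\begin{equation}\label{log}
\Log X\equiv(1-x)y+xy'+x(\Log q_j)\,\mathbf e_j\pmod{(1,1,1)}.
\end{equation}
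Moreover, two points of $\Pi$ with the same $j$ and $x$ differ by a triple of roots of unity. Replacing $\Pi$ with $\iota\Pi$ replaces $(y,y')$ with $(-y',-y)$.

We now write the equation $\Theta=0$ in each position. At the first vertex it reads
\begin{equation}\label{vertexeq}
X_1+X_2+X_3+q_1\frac{X_2X_3}{X_1}+q_2\frac{X_1X_3}{X_2}+q_3\frac{X_1X_2}{X_3}=O(t^{2l}).
\end{equation}

\begin{lem}\label{vertex}
At most two points of $\Pi$ lie at each vertex. If two lie at the first vertex, then $y_i^+-y_j^+=O(t^l)$ for all $i,j$. The same holds for the second vertex and $y'$.
\end{lem}

\begin{proof}
By \eqref{log}, a point at the first vertex has coordinates $X_i=c_i\exp(y_i^+)$, where the $c_i\in\CC^*$ satisfy $\log|c_i|=y_i-y_i^+$. Equation \eqref{vertexeq} gives $c_1+c_2+c_3=0$. A triangle is determined by its side lengths, so $(c_1:c_2:c_3)$ has at most two values, which are complex conjugate. If they are distinct, the linear forms with coefficients $c$ and $\bar c$ have common kernel spanned by $(1,1,1)$. If both points belong to $\Pi$, both forms take values $O(t^l)$ on $(\exp y_i^+)_i$, and the assertion follows. For the second vertex, apply $\iota$.
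\end{proof}

On edge $3$ we have $X_1/X_2\equiv-1\pmod\mm$, so we can write uniquely
$$X=(e^{f/2}:-e^{-f/2}:w),\qquad f\in\mm,\quad v(w)=xl_3.$$
Put $w'=q_3/w$. Then $\Theta$ becomes the power series
$$\sum_n(-1)^{n_2}q_1^{n_1(n_1-1)/2}q_2^{n_2(n_2-1)/2}\,w^{n_3(n_3+1)/2}\,w'^{\,n_3(n_3-1)/2}\,e^{(n_1-n_2)f/2}$$
in $f,w,w',q_1,q_2$. It is congruent to $2\sinh(f/2)+w-w'$ modulo $(q_1,q_2)$. It changes sign under $(f,w,w')\mapsto(-f,w',w)$, so the remainder lies in the product ideal $(q_1,q_2)\cdot(f,w-w')$. The equation on edge $3$ therefore takes the form
\begin{equation}\label{edgeeq}
2\sinh(f/2)=V\cdot(w'-w),\qquad V\in1+(q_1,q_2)\,\QQ[[f,w,w',q_1,q_2]].
\end{equation}
In particular,
\begin{equation}\label{valf}
\min\{v(f),\,l_3/2\}=l_3\min\{x,1-x\}.
\end{equation}
For a point of $\Pi$, formula \eqref{log} gives
\begin{equation}\label{affine}
f=(1-x)(y_1-y_2)+x(y_1'-y_2').
\end{equation}
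The other edges are obtained by permuting the indices cyclically. The two points $f=0$, $w=w'$ on each edge are fixed by $\iota$, so these are the six Weierstrass points.

\begin{lem}\label{edge}
On each edge, $\Pi$ has at most one point with a given $x\neq1/2$ and at most two points with $x=1/2$. It has at most four points on the edge, and at most three unless two of them have $x=1/2$.

Assume that two points of $\Pi$ on edge $3$ have $x=1/2$, and set $s=y+y'$. Then
\begin{equation}\label{mid}
2s_3-s_1-s_2\in\mm\cdot(s_1-s_2),
\end{equation}
and either both are Weierstrass points or $v(f)=l_3/2$.
\end{lem}

\begin{proof}
Let $P\neq Q$ be points of $\Pi$ on edge $3$ with the same $x$. By \eqref{affine} they have the same $f$, so their third coordinates are $w$ and $\zeta w$ for a root of unity $\zeta\neq1$. The shape of $V$ gives $V(P)/V(Q)=1+h$ with $v(h)>\min\{v(w),v(w')\}$. Comparing \eqref{edgeeq} at $P$ and at $Q$, we obtain
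\begin{equation}\label{compare}
(\zeta-1)(\zeta^{-1}w'+w)=-h\,(w'-w).
\end{equation}
This forces $v(w)=v(w')$ and $w'/w\equiv-\zeta\pmod\mm$. Thus $x=1/2$ and $Q$ is determined by $P$. The first part of the statement now follows from \eqref{valf}, \eqref{affine} and Lemma \ref{count}.

Divide \eqref{compare} by $w$. Since $v(w'-w)=v(f)$, we find $\Log(w/w')\in\mm f$. By \eqref{log} we have $2\Log(w/w')=2s_3-s_1-s_2$ and $2f=s_1-s_2$, which proves \eqref{mid}. If $\zeta=-1$, then $2P\sim2Q$ and both points are Weierstrass points. Otherwise $v(f)=v(w'-w)=l_3/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta} for a nonhyperelliptic packet]
Suppose that two edges each contain two points of $\Pi$ with $x=1/2$. The two relations \eqref{mid} form a homogeneous linear system in the differences of the $s_i$, which is invertible modulo $\mm$. So $s_1=s_2=s_3$. Then $f=0$ at these points, and they are Weierstrass points, a contradiction. By Lemma \ref{edge}, the three edges thus contain at most $10$ points of $\Pi$, and any two of them contain at most $7$.

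If each vertex carries at most one point, we are done. Otherwise, after applying $\iota$ and relabelling, we may assume that the first vertex carries two points and that $l_3=l$. By Lemma \ref{vertex} and \eqref{affine}, the points of $\Pi$ on edge $3$ satisfy
$$f=f^+=x\,(y_1'-y_2')^++O(t^l).$$
By \eqref{valf} they all have the same value of $\min\{x,1-x\}$, so there are at most two of them. If the second vertex carries at most one point, then $|\Pi|\leq3+2+7=12$.

If the second vertex carries two points, then $f=O(t^l)$ at all points of $\Pi$ on edge $3$. These points have $x=1/2$ by \eqref{valf}, and there is at most one of them by the last assertion of Lemma \ref{edge}. Hence $|\Pi|\leq4+1+7=12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta} for the hyperelliptic packet]
We choose the uniformizer $t$ so that $t^3=\prod_jq_j^{1/l_j}$. Formula \eqref{affine} at the Weierstrass points shows that $y+y'$ is a multiple of $(1,1,1)$. After rescaling $Y$ we thus have
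$$y'=-y,\qquad y_j=\frac{\rho}{2l_j}\Log q_j,\qquad y_1+y_2+y_3=0.$$

By Lemma \ref{edge}, the only points of $\Pi$ with $x=1/2$ are the Weierstrass points. The others form conjugate pairs, each with exactly one member having $x<1/2$. At most two of these members lie at the first vertex, and at most one lies on each edge. We call an edge \emph{occupied} if it contains one. Suppose that there are at least four pairs. Then at least two edges are occupied.

Read indices modulo $3$. For an occupied edge $j$, let $x_j<1/2$, $f_j$, $w_j$, $w_j'$ be the data of its point, and put $\kappa_j=1-2x_j\in(0,1)$. By \eqref{log},
\begin{equation}\label{data}
f_j=\kappa_j(y_{j+1}-y_{j+2}),\qquad\Log w_j=\Big(\frac32\kappa_j+\frac{2x_jl_j}{\rho}\Big)y_j.
\end{equation}
Since $f_j\in\mm$ for two values of $j$, all the $y_i$ lie in $\mm$. Hence the leading coefficients of the $q_i$, $w_j$ and $w_j'$ have absolute value $1$. Equation \eqref{edgeeq} now shows that, for each occupied edge $j$,
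\begin{equation}\label{leading}
y_{j+1}-y_{j+2}=b_j\,t^{x_jl_j}+o(t^{x_jl_j})\qquad\text{with}\quad|b_j|=1/\kappa_j>1.
\end{equation}
The triangle in the proof of Lemma \ref{vertex} is equilateral. So a point of $\Pi$ at the first vertex has coordinates $X_j=\varepsilon^je^{y_j}$, where $\varepsilon$ is a primitive cube root of unity. There are two cases.

\smallskip
\emph{Case 1: two points lie at the first vertex.} By Lemma \ref{vertex}, all the $y_i$ are $O(t^l)$. By \eqref{leading}, every occupied edge has $l_j>2l$. We may thus assume that edges $1$ and $2$ are occupied and that $l_3=l$. Equation \eqref{vertexeq} gives
$$\varepsilon y_1+\varepsilon^2y_2+y_3+q_3=o(t^l)$$
for both primitive cube roots $\varepsilon$. It follows that $y_3-y_1=-q_3+o(t^l)$. The leading coefficient of $y_3-y_1$ then has absolute value $1$, which contradicts \eqref{leading} for $j=2$.

\smallskip
\emph{Case 2: one point lies at the first vertex and all edges are occupied.} Let $\delta=\min_jv(y_j)$. Applying \eqref{leading} to a shortest edge, we get $2\delta<l$. Write $y_j=\varepsilon^ju+\varepsilon^{2j}u'$ with $u,u'\in\mm$. By \eqref{vertexeq} we have $\sum_j\varepsilon^je^{y_j}=O(t^l)$, and expansion to second order yields
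\begin{equation}\label{second}
u'=-\tfrac12u^2+o(t^{2\delta}).
\end{equation}
Hence $u=u_0t^\delta+o(t^\delta)$ with $u_0\neq0$. The three differences
$$y_{j+1}-y_{j+2}=(\varepsilon-\varepsilon^2)(\varepsilon^ju-\varepsilon^{2j}u')$$
all have valuation $\delta$ and a leading coefficient of absolute value $\sqrt3\,|u_0|$. By \eqref{leading}, the numbers $\kappa_j$, $x_j$ and $l_j$ do not depend on $j$. Dropping the index, we have
$$\delta=xl,\qquad\rho=l/3,\qquad\sqrt3\,\kappa\,|u_0|=1.$$
Now \eqref{data} gives $\Log w_j=(\frac32+3x)y_j$, and $\Log w_j'$ is also a rational multiple of $y_j$. Therefore
$$w_j=c_jt^\delta\Big(1+\big(\tfrac32+3x\big)\varepsilon^ju_0t^\delta\Big)+o(t^{2\delta}),\qquad w_j'=c_j't^{l-\delta}+O(t^l),$$
with $|c_j|=|c_j'|=1$.

By \eqref{edgeeq} we have $f_j=w_j'-w_j+o(t^{2\delta})$. The terms of order $\delta$ give $c_j=c\,\varepsilon^j$, where $c=-\kappa(\varepsilon-\varepsilon^2)u_0$. Using \eqref{second}, we compute modulo $o(t^{2\delta})$:
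$$\frac13\sum_j\varepsilon^jf_j\equiv-\frac12\,cu_0t^{2\delta},\qquad\frac13\sum_j\varepsilon^jw_j\equiv\Big(\frac32+3x\Big)cu_0t^{2\delta}.$$
Adding these two relations and recalling that $l>2\delta$, we obtain
$$\Big(\frac13\sum_j\varepsilon^jc_j'\Big)t^{l-\delta}=(1+3x)\,cu_0\,t^{2\delta}+o(t^{2\delta}).$$
The coefficient on the right is nonzero, so $l-\delta=2\delta$. Then $x=\kappa=1/3$ and $|u_0|=\sqrt3$, and that coefficient has absolute value $2\sqrt3$. The coefficient on the left has absolute value at most $1$, a contradiction.

\smallskip
Thus $\Pi$ contains at most three conjugate pairs besides the six Weierstrass points. This proves Proposition \ref{theta}, and with it Theorem \ref{packets}.
\end{proof}

\end{document}
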